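\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}

\def\AA{\mathcal A}
\def\GG{\mathrm G}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\Aut{\mathrm{Aut}}
\def\Out{\mathrm{Out}}
\def\Sym{\mathrm{Sym}}
\def\Alt{\mathrm{Alt}}
\def\Dih{\mathrm{Dih}}
\def\SL{\mathrm{SL}}
\def\SU{\mathrm{SU}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\PSL{\mathrm{PSL}}
\def\PSU{\mathrm{PSU}}
\def\PGL{\mathrm{PGL}}
\def\PSigmaL{\mathrm{P}\Sigma\mathrm{L}}
\def\M{\mathrm M}
\def\J{\mathrm J}
\def\tr{\mathrm{tr}}
\def\qi{\mathbf i}
\def\qj{\mathbf j}
\def\qk{\mathbf k}
\def\ep{\varepsilon}

\begin{document}

\title{Semisymmetric cubic graphs of four times odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\Gamma$ be a finite connected cubic graph. A subgroup $G$ of
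$\Aut(\Gamma)$ acts \emph{semisymmetrically} if it has one orbit on edges and
two orbits on vertices, and $\Gamma$ is \emph{semisymmetric} if $\Aut(\Gamma)$
acts in this way. The two vertex orbits have equal size, so the order of
$\Gamma$ is $2^{d+1}m$ with $m$ odd and $d\ge0$.

Parker \cite{Parker} settled the case $d=0$ by listing the possibilities for
$G$ modulo a normal subgroup of odd order. The classifications known to us for
$d>0$ restrict $m$. The closest is that of Liu and Lu \cite{LL}, in which $d=1$
and $m$ is square-free. Orders $\ell p^2$ are studied in \cite{WHY}, and Conder
and Poto\v cnik \cite{CP} have found all the graphs of order at most $10000$.
In this article we settle the case $d=1$ for every $m$, and so extend Parker's
theorem to all orders not divisible by $8$. We then show what remains true with
no hypothesis on the order. In particular, the reduction to soluble and almost
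simple groups which underlies both classifications fails for every $d\ge2$.

As in \cite{Parker} we work with amalgams. A \emph{Goldschmidt amalgam}
$\AA=(G_1,G_2,B)$ consists of two finite groups sharing a subgroup $B$ of index
$3$, no non-trivial subgroup of which is normal in both. There are fifteen of
them \cite{Goldschmidt}, and $B$ is always a $2$-group. A \emph{completion} of
$\AA$ is a quotient $G$ of $G_1*_BG_2$ in which $G_1$ and $G_2$ embed. A group
acting semisymmetrically on $\Gamma$ is a completion of the amalgam formed by
the stabilizers of two adjacent vertices. Conversely, a finite completion
$G\ne G_1$ acts semisymmetrically on its coset graph, which is cubic of order
$2[G:G_1]$. We define the \emph{defect} $d$ of a finite completion by
$[G:B]_2=2^d$. A normal subgroup of $G$ is \emph{regular} if it meets $G_1$ and
$G_2$ trivially, and $G$ is \emph{basic} if it has no non-trivial regular
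normal subgroup.

\begin{theorem}\label{Main}
Let $G$ be a completion of defect $1$ of a Goldschmidt amalgam $\AA$, and let
$R=O(G)$. Then $R$ is regular, and the type of $\AA$ and the group $G/R$ appear
in a row of Table~\ref{Answers}. Conversely, every group in
Table~\ref{Answers} is a completion of defect $1$ of each type shown beside it.
\end{theorem}

In the language of graphs this reads as follows.

\begin{theorem}\label{MainGraph}
If $G$ acts semisymmetrically on a cubic graph of four times odd order, then
$R=O(G)$ is semiregular on vertices and $G/R$ is in Table~\ref{Answers}. Every
group in the table acts semisymmetrically on such a graph.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{||cccl||}
\hline\hline
Division&Type&$G/R$&Condition\\
\hline
1&$\GG_1^1$&$\PSL_2(q)$&$q\equiv\pm3\pmod 8$, $p\ne3$\\
 &$\GG_1^2$&$\PSL_2(q^3){:}3$&$q\equiv\pm3\pmod 8$, $p\ne3$\\
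\hline
2&$\GG_1^3$&$\PGL_2(p)$&$p\equiv\pm5\pmod{24}$\\
\hline
3&$\GG_1^2$&$\PSL_2(p)$&$p\equiv\pm11\pmod{24}$\\
 &$\GG_1^3$&$\PSL_2(p)\times2$&$p\equiv\pm11\pmod{24}$\\
\hline
4&$\GG_1^3$&$\PSL_2(p)$&$p\equiv\pm23\pmod{48}$\\
\hline
5&$\GG_1^3$&$\J_1$&\\
\hline
6&$\GG_2$&$\PSL_2(p)$&$p\equiv\pm23\pmod{48}$\\
 &$\GG_2^1$&$\PSL_2(p)\times2$&$p\equiv\pm23\pmod{48}$\\
\hline
7&$\GG_2^1$&$\PSL_2(p)$&$p\equiv\pm47\pmod{96}$\\
\hline
8&$\GG_2$&$\PSL_2(p^2)$&$p\equiv\pm5\pmod{24}$\\
 &$\GG_2^1$&$\PSL_2(p^2)\times2$&$p\equiv\pm5\pmod{24}$\\
 &$\GG_2^2$, $\GG_2^3$&$\PSigmaL_2(p^2)$&$p\equiv\pm5\pmod{24}$\\
 &$\GG_2^4$&$\PSigmaL_2(p^2)\times2$&$p\equiv\pm5\pmod{24}$\\
\hline
9&$\GG_2^1$&$\PSL_2(p^2)$&$p\equiv\pm7\pmod{48}$\\
 &$\GG_2^4$&$\PSigmaL_2(p^2)$&$p\equiv\pm7\pmod{48}$\\
\hline
10&$\GG_2$&$\Alt(7)$&\\
 &$\GG_2^2$&$\Alt(7)\times2$&\\
 &$\GG_2^1$, $\GG_2^3$&$\Sym(7)$&\\
 &$\GG_2^4$&$\Sym(7)\times2$&\\
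\hline
11&$\GG_2^2$&$\PSL_3^\ep(p)$&$p\equiv-5\ep\pmod{24}$, $p\ne5$\\
 &$\GG_2^4$&$\PSL_3^\ep(p).2$&$p\equiv-5\ep\pmod{24}$, $p\ne5$\\
\hline
12&$\GG_3$&$\PSL_2(p)$&$p\equiv\pm15\pmod{32}$\\
\hline
13&$\GG_3$&$\PSL_3^\ep(q)$&$q\equiv3\ep\pmod8$, $q\ne5$\\
 &$\GG_3^1$&$\PSL_3^\ep(p).2$&$p\equiv3\ep\pmod8$, $p\ne5$\\
\hline\hline
\end{tabular}
\medskip
\caption{Completions of defect $1$}\label{Answers}
\end{table}

In the table $p$ is a prime, $q$ is a power of $p$ and $\ep=\pm1$, with
$\PSL_3^+=\PSL_3$ and $\PSL_3^-=\PSU_3$. The extension in division 1 is by a
field automorphism, and those in divisions 11 and 13 are by a graph
automorphism.

Several of the examples are known. Graphs for $\J_1$, $\Alt(7)$ and $\PSL_2(p)$
appear in \cite{LL}, division 7 is related to the graphs of Lipschutz and Xu
\cite{LX}, and division 12 to the sextet graphs \cite{BH}. Three-dimensional
completions of the amalgam $\GG_3$ were investigated by Parker and Rowley
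\cite{PR}; we prove directly the cases that we need. The graphs in divisions
6--11 are semisymmetric, because their types do not extend to arc-transitive
actions \cite[Section 1]{CP}. Divisions 1 and 13 involve fields of unbounded
degree, whereas the degree is at most $2$ in defect $0$. Two further contrasts
can be read from the table: in defect $0$ there are soluble examples, and
vertex stabilizers of order up to $384$.

\begin{corollary}\label{Cor}
If $G$ acts semisymmetrically on a cubic graph of four times odd order, then
$G$ has exactly one non-abelian composition factor and its vertex stabilizers
have order $6$, $12$, $24$ or $48$.
\end{corollary}

Our last theorem makes no assumption on the order.

\begin{theorem}\label{All}
Let $G$ be a completion of defect $d$ of a Goldschmidt amalgam, and let $K$ be
a maximal regular normal subgroup. Then $G$ has at most $\lfloor(d+3)/2\rfloor$
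non-abelian composition factors. Either $G/K$ is soluble of order at most
$1296$, or it has a unique minimal normal subgroup $T^k$, where $T$ is a
non-abelian simple group other than a Suzuki group and $k$ divides $48$.
Furthermore,
\begin{enumerate}
\item every non-abelian finite simple group other than a Suzuki group occurs
as $T$;
\item the value $k=48$ occurs;
\item an insoluble basic completion of defect $d$ with $k>1$ exists if and only
if $d\ge2$, and then there are infinitely many; and
\item the bound $\lfloor(d+3)/2\rfloor$ is attained for every even $d$.
\end{enumerate}
\end{theorem}

For $d\ge2$ we do not determine which pairs $(T,k)$ belong to each type and
defect. Part (1) of Theorem~\ref{All} uses the classification of the finite
simple groups. Theorem~\ref{Main} needs only the classification of those of
sectional $2$-rank at most $4$.

Section 2 describes the amalgams and the normal structure of their
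completions, and Section 3 collects the characterizations of simple groups that
we use. Section 4 finds completions in dimensions two and three.
Theorem~\ref{Main} is proved in Section 5 and Theorem~\ref{All} in Section 6.

Our notation is that of \cite{Parker}. Thus $\Dih(n)$ is dihedral of order $n$.
We write $O(G)$ for the largest normal subgroup of $G$ of odd order and $n_2$
for the $2$-part of $n$. Facts about individual small simple groups are taken
from \cite{Atlas}.

\section{The Goldschmidt amalgams}

For a Goldschmidt amalgam $\AA=(G_1,G_2,B)$ put $X_i=O^2(G_i)$ and
$B_0=O_2(X_1)O_2(X_2)$, so that $G_i=X_iB$. In any completion,
$\langle X_1,X_2\rangle$ is a normal subgroup. We need the following
description of the amalgams; see \cite{Goldschmidt} and
\cite[Sections 2 and 3]{Parker}.

The fifteen types fall into five classes $\GG_1,\dots,\GG_5$. The type without
a superscript is the one with $B=B_0$. The group $B/B_0$ is elementary abelian
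of order at most $4$, and it is the largest $2$-group quotient of $G_1*_BG_2$.

\emph{Class $\GG_1$.} Here $X_i=\langle x_i\rangle$ has order $3$. In type
$\GG_1^3$, $B=\langle t_1,t_2\rangle$ is a fours group, and $t_i$ centralizes
$x_i$ and inverts $x_{3-i}$. Replacing $B$ by $1$, $\langle t_1t_2\rangle$ or
$\langle t_i\rangle$ gives type $\GG_1$, $\GG_1^1$ or $\GG_1^2$ respectively.

\emph{Class $\GG_2$.} Here $X_1\cong\Alt(4)$, $|X_2|=3$ and
$X_2B_0\cong\Dih(12)$. In type $\GG_2^4$ we have $G_1\cong\Sym(4)\times2$ and
$G_2\cong\Sym(3)\times\Dih(8)$. The three groups strictly between $B_0$ and $B$
give the types $\GG_2^1$, $\GG_2^2$ and $\GG_2^3$, one each. In type $\GG_2^3$,
$B\cong2^3$. In types $\GG_2^1$ and $\GG_2^2$, $G_1\cong\Sym(4)$, and
$C_B(X_2)$ is respectively cyclic of order $4$ and the fours group of $B$ other
than $B_0$.

\emph{Class $\GG_3$.} In type $\GG_3$, $G_1\cong G_2\cong\Sym(4)$ and
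$O_2(G_1)\ne O_2(G_2)$. In type $\GG_3^1$, $G_1\cong G_2\cong\Sym(4)\times2$.

\emph{Classes $\GG_4$ and $\GG_5$.} Let $\omega$ be a primitive cube root of
unity and let $W$ be the additive group of $\Z[\omega]/(4)$. The normalizer
$\Lambda$ of $\langle\omega\rangle$ in $\Aut(W)$ has order $24$, and is
generated by the units of this ring and complex conjugation $\sigma$. We have
$G_1=W{:}A$ with $A\le\Lambda$, where $A\cong\Sym(3)$ in type $\GG_4$,
$A=\langle-\omega,\sigma\rangle$ in types $\GG_4^1$ and $\GG_5$, and
$A=\Lambda$ in type $\GG_5^1$. The subgroup $W$ is characteristic in $B$: it is
the only subgroup isomorphic to $4\times4$ of $B$ in type $\GG_4$, and of
$C_B(\Omega_1(Z(B')))$ in the other types. In type $\GG_4$, $X_2\cong\SL_2(3)$
and $Z(G_2)=Z(B)$ is cyclic of order $4$. In types $\GG_4^1$ and $\GG_5$, $B$
is isomorphic to a Sylow $2$-subgroup of $\M_{12}$. In type $\GG_5^1$, $B$ has
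order $2^7$ and has exactly one elementary abelian subgroup of order $16$.

For a normal subgroup $N$ of a completion, write $N_i=N\cap G_i$ and
$N_{12}=N\cap B$. The next lemma is \cite[Lemmas 2.4 and 2.5]{Parker}; the
statements about defects follow by comparing orders.

\begin{lemma}\label{normal}
Let $N$ be a normal subgroup of a completion $G$, and suppose that $N$ is not
regular. Then $X_i\le N$ and $G=NG_{3-i}$ for some $i$. In particular, $G/N$ is
soluble. If $G$ is finite of defect $d$, then one of the following holds.
\begin{enumerate}
\item[(a)] $N$ contains $X_1$ and $X_2$, $G=NB$, and $N$ is a completion of
defect $d$ of the Goldschmidt amalgam $\AA_N=(N_1,N_2,N_{12})$, which is in the
same class as $\AA$.
\item[(b)] $\AA$ is in class $\GG_1$ or $\GG_2$ and, after exchanging the
indices in class $\GG_1$ if necessary, $X_2\le N$, $N_1=N_{12}\le O_2(G_1)$,
$G/N\cong G_1/N_{12}$ and $|N|_2=2^d|N_{12}|$.
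\end{enumerate}
\end{lemma}

If $K$ is a maximal regular normal subgroup of a finite completion $G$, then
$G/K$ is a basic completion of defect $d-\log_2|K|_2$. This is the usual normal
quotient reduction; see \cite{GLP}.

\begin{lemma}\label{basic}
Let $G$ be a basic completion of defect $d$. If $G$ is soluble, then $d=0$.
Otherwise $G$ has a unique minimal normal subgroup $N\cong T^k$, where $T$ is
non-abelian simple, $3$ divides $|T|$, $k$ divides $48$ and $2k\le d+3$. If also
$d\le1$, then $k=1$.
\end{lemma}

\begin{proof}
Let $N$ be a minimal normal subgroup. By Lemma~\ref{normal}, $3$ divides $|N|$
and $G=NG_j$ for some $j$. If $N$ is abelian, then $G$ is soluble and $[G:G_j]$
is a power of $3$, so $d=0$. Suppose that $N\cong T^k$ is not abelian. Every
proper quotient of $G$ is soluble, so $N$ is the only minimal normal subgroup.
As $G/N$ permutes the $k$ factors transitively, $k$ divides $4$ in case (a) of
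Lemma~\ref{normal} and divides $48$ in case (b).

In case (a) the kernel of a projection $N\to T$ is regular in $N$, by
Lemma~\ref{normal}. Hence $4^{k-1}\le2^d$, which gives the remaining claims. In
case (b) we have $4^k\le2^d|N_{12}|\le2^{d+3}$. Suppose here that $d\le1$ and
$k>1$. Then $k=2$, $|N|_2=16$, $\AA$ is in class $\GG_2$ and $N_{12}\cong2^3$.
So $N_{12}$ meets both factors non-trivially. The two intersections are
exchanged by $G_1$ and meet trivially, so each has order $2$. They are
normalized by $X_1$, contrary to $|C_{N_{12}}(X_1)|=2$.
\end{proof}

We use the following consequence of \cite[Theorem 1.1]{Parker}, obtained by
inspecting the table there.

\begin{theorem}[Parker]\label{Parker}
Let $G$ be a basic completion of defect $0$. If $G$ is soluble, then
$|G|\le1296$. The basic completions of defect $0$ with $[G:O^2(G)]<[B:B_0]$ are
\begin{enumerate}
\item $\PSL_2(p)$, $p\equiv\pm11\pmod{24}$, of type $\GG_1^3$;
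\item $\PSL_2(p)$, $p\equiv\pm23\pmod{48}$, of type $\GG_2^1$;
\item $\PSL_2(p^2)$ and $\PSigmaL_2(p^2)$, $p\equiv\pm5\pmod{24}$, of types
$\GG_2^1$ and $\GG_2^4$ respectively; and
\item $\Alt(7)$ and $\Sym(7)$, of types $\GG_2^2$ and $\GG_2^4$ respectively.
\end{enumerate}
\end{theorem}

\section{Simple groups with small Sylow $2$-subgroups}

\begin{theorem}\label{simple}
Let $N$ be a non-abelian finite simple group with Sylow $2$-subgroup $S$. Then
$|S|\ge4$ and the following hold.
\begin{enumerate}
\item If $|S|=4$, then $N\cong\PSL_2(q)$ with $q\equiv\pm3\pmod8$. If $N$ also
contains $\Sym(3)$, then $3\nmid q$.
\item If $|S|=8$ and $N$ contains $\Dih(12)$, then $N$ is $\Alt(7)$, $\J_1$, or
$\PSL_2(q)$ with $q\equiv\pm7\pmod{16}$ and $3\nmid q$.
\item If $|S|=16$, then either $N\cong\PSL_2(16)$, or $S$ is dihedral or
semidihedral and $N$ is $\M_{11}$, $\PSL_2(q)$ with $q\equiv\pm15\pmod{32}$, or
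$\PSL_3^\ep(q)$ with $q\equiv3\ep\pmod8$.
\item If $|S|=32$, then $S$ does not contain $\Dih(8)\times2$.
\item If $S$ is isomorphic to a Sylow $2$-subgroup of $\M_{12}$, then $N$ is
$\M_{12}$, or $\GG_2(q)$ or ${}^3\mathrm D_4(q)$ with $q\equiv\pm3\pmod8$.
\item $S$ is not isomorphic to the group $B$ of the amalgam $\GG_5^1$.
\end{enumerate}
\end{theorem}

\begin{proof}
All the $2$-groups in question have sectional rank at most $4$, so we may read
the possibilities from the list of Gorenstein and Harada \cite{GH}; see also
\cite[Theorem 3.1]{Parker}.

For odd $f$, the normalizer of a subgroup of order $3$ in $\PSL_2(3^f)$ has odd
order. This completes (1). It also excludes the Ree groups from (2), as their
involution centralizers are $2\times\PSL_2(3^f)$ with $f$ odd. The groups
$\PSL_2(8)$ and $\PSL_2(3^n)$ have no elements of order $6$, and (2) follows.
The non-abelian Sylow $2$-subgroups of order $32$ in the list are dihedral,
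semidihedral or wreathed, and so have rank $2$. This gives (4).

The groups in the list with $|S|=2^7$ and $2$-rank greater than $2$ are
$\Alt(10)$, $\Alt(11)$, $\M_{22}$, $\M_{23}$, $\mathrm{McL}$, $\J_2$, $\J_3$,
and $\PSL_4(q)$ and $\PSU_4(q)$ with $q\equiv\pm3\pmod8$. In each of them $S$
contains $\Dih(8)\times\Dih(8)$ or a Sylow $2$-subgroup of $\PSL_3(4)$ (see
\cite{GH,Oliver}). So $S$ has more than one elementary abelian subgroup of
order $16$, and (6) holds.
\end{proof}

We also need a standard variant of Thompson's transfer lemma.

\begin{lemma}\label{transfer}
Suppose that a finite group $N$ has a Sylow $2$-subgroup
$S=B\times\langle u\rangle$, where $u$ is an involution and
$\Omega_1(Z(B))\le\Phi(B)$. Then $N$ has a subgroup of index $2$.
\end{lemma}

\begin{proof}
The element $u$ fixes an odd number of cosets $Sg$, and it exchanges the two
cosets of $B$ in such a coset exactly when $gug^{-1}\notin B$. If $u$ acts as
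an even permutation on the cosets of $B$, then $\{Sg\mid gug^{-1}\in B\}$
therefore has odd size. Since $u\in Z(S)$, this set is $S$-invariant, and so it
contains a coset $Sg$ with $g\in N_N(S)$. Then
$gug^{-1}\in\Omega_1(Z(B))\le\Phi(S)$, although $u\notin\Phi(S)$. Hence $u$
acts as an odd permutation.
\end{proof}

\section{Completions in dimensions two and three}\label{linear}

In this section $p$ is an odd prime and $\F$ is the algebraic closure of
$\F_p$. We identify subgroups by their traces, in the manner of Macbeath
\cite{Macbeath}.

Regard $\SL_2(q)$ as the group of quaternions $a+b\qi+c\qj+e\qk$ of norm $1$
over $\F_q$; the trace is $2a$. We use the same symbol for such a quaternion
and its image in $\PSL_2(\F)$. The group $\PGL_2(q)$ acts on the pure
quaternions as $\SO_3(q)$. For $p\ge5$, each element of order $3$ in
$\PSL_2(\F)$ is
\[
x(u)=(1+u)/2
\]
for a unique pure quaternion $u$ with $u\cdot u=3$. We have $x(-u)=x(u)^{-1}$
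and $\tr(x(u)x(v))=(1-u\cdot v)/2$. An involution is represented by a pure
quaternion $w$. It centralizes $x(u)$ exactly when $w$ is parallel to $u$, and
inverts $x(u)$ exactly when $w\cdot u=0$.

Every fours group of $\PSL_2(\F)$ is self-centralizing and conjugate to
$V=\langle\qi,\qj\rangle$. Let $\Sigma\cong\Sym(4)$ be the normalizer of $V$
and let $D=C_\Sigma(\qk)\cong\Dih(8)$. Inside $\PSL_2(r)$, the normalizer of a
fours group is $\Sym(4)$ if $r\equiv\pm1\pmod8$ and $\Alt(4)$ otherwise.

By Dickson's theorem \cite[II.8.27]{Huppert}, a finite subgroup $H$ of
$\PSL_2(\F)$ fixes a point of the projective line, or is dihedral, $\Alt(4)$,
$\Sym(4)$ or $\Alt(5)$, or is conjugate to $\PSL_2(r)$ or $\PGL_2(r)$ for a
power $r$ of $p$. In the last two cases the traces of the elements of $O^2(H)$
generate $\F_r$. Recall also that all traces in $\langle g,h\rangle$ are
integer polynomials in $\tr\,g$, $\tr\,h$ and $\tr\,gh$.

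\begin{lemma}\label{L2}
Let $\AA$ be a Goldschmidt amalgam in $\PSL_2(\F)$, generating the subgroup
$H$. In {\rm(1)} and {\rm(2)} assume that $p\ge5$.
\begin{enumerate}
\item Up to conjugacy there is one such amalgam of type $\GG_1^3$, and every
one of type $\GG_1^2$ extends to one of type $\GG_1^3$. For type $\GG_1^3$ we
have $\langle x_1,x_2\rangle\cong\PSL_2(p)$. This subgroup contains $t_1$ and
$t_2$ if $p\equiv\pm1\pmod{12}$. Otherwise it contains neither, and
$H\cong\PGL_2(p)$.
\item Up to conjugacy there is one of type $\GG_2$, given by $X_1=\Sigma'$ and
$X_2=\langle x(\sqrt3\,\qk)\rangle$. It generates $\PSL_2(r)$, where
$\F_r=\F_p(\sqrt3)$.
\item Up to conjugacy there is one of type $\GG_3$. It generates $\PSL_2(r)$,
where $\F_r=\F_p(\sqrt2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each of the types $\GG_1^3$, $\GG_2$ and $\GG_3$, the group $H$ contains a
fours group and two subgroups of order $3$. It also contains an element of
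order $6$ or two subgroups $\Sym(4)$. So $H$ is conjugate to some $\PSL_2(r)$
or $\PGL_2(r)$.

In (1) we may take $t_1=\qi$ and $t_2=\qj$, and then $x_1=x(\pm\sqrt3\,\qi)$
and $x_2=x(\pm\sqrt3\,\qj)$. The traces of $x_1$, $x_2$ and $x_1x_2$ are $1$,
$1$ and $1/2$, so $r=p$. Since $t_i$ is the only involution centralizing $x_i$,
it lies in $\langle x_1,x_2\rangle$ exactly when $\PSL_2(p)$ has elements of
order $6$, that is, when $p\equiv\pm1\pmod{12}$. In type $\GG_1^2$ we have
$x_i=x(u_i)$ with $u_1\cdot u_2=0$, so the amalgam extends.

In (2) uniqueness is clear and $H=O^2(H)$. The generators are defined over
$\F_p(\sqrt3)$, and $\qk\,x(\sqrt3\,\qk)$ has trace $-\sqrt3$. In (3) we may
take $B=D$, and then $G_1$ and $G_2$ are the normalizers of its two fours
groups. They are defined over $\F_p(\sqrt2)$, and $H=O^2(H)$ contains
$(1+\qk)/\sqrt2$, which has trace $\sqrt2$.
\end{proof}

\begin{lemma}\label{div1}
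Let $q=p^f\equiv\pm3\pmod8$ with $p\ge5$. Then $\PSL_2(q)$ is a completion of
type $\GG_1^1$. If $q=r^3$, then $\PSL_2(q){:}3$ is a completion of type
$\GG_1^2$.
\end{lemma}

\begin{proof}
If $f=1$, use $x_1$, $x_2$ and $t_1t_2$ from Lemma~\ref{L2}(1). Since $f$ is
odd, we may now assume that $f\ge3$.

Let $\delta=\pm1$ satisfy $p\equiv\delta\pmod4$. The quaternions $a+e\qk$ of
norm $1$ over $\F_q$ form a cyclic group $\langle\lambda\rangle$ of order
$q-\delta$. Choose $u\in\F_p\qi+\F_p\qj$ with $u\cdot u=3$. For
$\alpha,\beta\in\langle\lambda\rangle$, the involution $\qk$ inverts
$x(\alpha u)$ and $x(\beta u)$, and
$(\alpha u)\cdot(\beta u)=\frac32\tr(\alpha\beta^{-1})$.

Suppose that $\alpha\beta^{-1}$ has order greater than $q^{1/3}+1$. A
semisimple element of $\SL_2(\F)$ with trace in $\F_s$ has order dividing
$s\pm1$. So the trace $c$ of $x(\alpha u)x(\beta u)$ generates $\F_q$. The
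commutator of these two elements has trace $c^2-c\ne2$, so they have no common
fixed point. They cannot generate a dihedral group, and the traces in
$\Alt(4)$, $\Sym(4)$ and $\Alt(5)$ lie in $\F_{p^2}$. Hence they generate
$\PSL_2(q)$.

Taking $\alpha=\lambda$ and $\beta=1$ proves the first claim. For the second,
let $\phi$ raise all coefficients to the $r$th power. Then
$\lambda^\phi\lambda^{-1}=\lambda^{\delta r-1}$ has order
$r^2+\delta r+1>r+1$. So $x(\lambda u)$ and $x(\lambda u)^\phi$ generate
$\PSL_2(q)$, and we take $G_1=\langle\qk,\phi\rangle$ and
$G_2=\langle\qk,x(\lambda u)\rangle$.
\end{proof}

In dimension three we use the theorem of Mitchell \cite{Mitchell} (see also
\cite{Bloom}). It says that a finite irreducible primitive subgroup of
$\PGL_3(\F)$ preserves a conic, or lies in the Hessian group $3^2{:}\SL_2(3)$,
or is isomorphic to $\PSL_2(7)$, $\Alt(6)$, $\M_{10}$ or $\Alt(7)$, or is
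conjugate to a group between $\PSL_3^\pm(r)$ and $\PGL_3^\pm(r)$ for a power
$r$ of $p$.

\begin{lemma}\label{L3}
Let $q=p^f\equiv3\ep\pmod8$ and $N=\PSL_3^\ep(q)$.
\begin{enumerate}
\item $N$ is not a completion of type $\GG_2^1$.
\item $N$ is a completion of type $\GG_2^2$ if and only if
$q=p\equiv-5\ep\pmod{24}$ and $p\ne5$.
\item $N$ is a completion of type $\GG_3$ if and only if $q\ne5$.
\item Up to conjugacy, $\Aut(N)$ has one subgroup $N.2$. It is a completion of
type $\GG_2^4$ if and only if the condition in {\rm(2)} holds, and of type
$\GG_3^1$ if and only if $q=p\ne5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $f$ is odd and $p\equiv3\ep\pmod8$.

\emph{Step 1: normal forms.} Consider an amalgam $(G_1,G_2,B)$ of type
$\GG_2^1$, $\GG_2^2$ or $\GG_3$ in $\PGL_3(\F)$. A Sylow $3$-subgroup of $G_i$
has order $3$ and is inverted in $G_i$, so $H^1(G_i,\Z/3)=H^2(G_i,\Z/3)=0$.
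Hence the amalgam lifts uniquely to $\SL_3(\F)$. Let $H$ be the group generated
by the lift and $\overline H$ its projective image.

A subgroup $\Sym(4)$ of $\SL_3(\F)$ permutes the three eigenlines of its normal
fours group transitively. In a suitable basis it is therefore the group of
signed permutation matrices of determinant $1$. Choose such a basis
$e_1,e_2,e_3$ for $G_1$, with $B$ fixing $\langle e_3\rangle$. Then $Z(B)$ is
generated by $z=\mathrm{diag}(-1,-1,1)$. Let $V_1=O_2(G_1)$ and let $V_2$ be
the other fours group of $B$. The eigenvectors of $V_2$ are $f_1=e_1+e_2$,
$f_2=e_1-e_2$ and $e_3$.

In type $\GG_3$ it follows that $G_2$ is the group of signed permutations of
determinant $1$ of a basis $f_1,f_2,\mu e_3$. Every $\mu\in\F^*$ gives such an
amalgam.

In the other two types, a generator $y$ of $X_2$ fixes the three eigenlines of
$C_B(y)$. It is inverted by an element of $B$ which exchanges the two lines
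other than $\langle e_3\rangle$. So $p\ne3$, and $y$ acts on these lines as
$\mathrm{diag}(\omega,\omega^{-1},1)$ with $\omega\in\F$ of order $3$. In type
$\GG_2^1$ the exchanged lines are $\langle e_1\pm\sqrt{-1}\,e_2\rangle$, and so
$H\le\SO_3(\F)\cong\PSL_2(\F)$. By Dickson's theorem this proves (1). In type
$\GG_2^2$ they are $\langle f_1\rangle$ and $\langle f_2\rangle$, and this
defines an amalgam whenever $p\ne3$.

\emph{Step 2: the group generated.} In types $\GG_2^2$ and $\GG_3$, $H$ is
irreducible. It is primitive, because $G_2$ does not preserve the only system
of imprimitivity $\{\langle e_i\rangle\}$ of $G_1$. The only conic preserved by
$G_1$ is the standard one, and $G_2$ preserves it only in type $\GG_3$ with
$\mu^2=2$. We exclude these values of $\mu$. The Hessian group contains no
fours group.

Let $\mathbb E=\F_p(\omega)$ in type $\GG_2^2$ and $\mathbb E=\F_p(\mu)$ in
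type $\GG_3$. This is the field generated by the matrix entries of $H$. Since
$G_1$ spans the full matrix algebra over $\F_p$, it is also the field generated
by the traces of $H$. As $H$ is generated by involutions, Mitchell's theorem
leaves two possibilities:
\begin{enumerate}
\item[(i)] $H$ is conjugate to $\SL_3(r)$ with $\mathbb E=\F_r$, or to
$\SU_3(r)$ with $\mathbb E=\F_{r^2}$;
\item[(ii)] $\overline H$ is $\PSL_2(7)$, $\Alt(6)$, $\M_{10}$ or $\Alt(7)$.
\end{enumerate}
In (ii), a product of two involutions of $H$ has eigenvalues
$1,\zeta,\zeta^{-1}$ with $\zeta$ of order at most $6$. Its trace $\theta$ then
satisfies
\begin{equation}\label{theta}
\theta\in\{-1,0,1,2,3\}\quad\text{or}\quad\theta^2=\theta+1.
\end{equation}
Let $s\in G_1$ be the involution exchanging $e_1$ and $e_3$. Let $s'\in G_2$ be
the involution exchanging $f_1$ and $\omega f_2$ in type $\GG_2^2$, and $f_1$
and $\mu e_3$ in type $\GG_3$. Direct calculation gives, respectively,
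\[
\tr(ss')=-\frac12,\qquad \tr(ss')=\frac12+\frac\mu2+\frac1\mu.
\]

\emph{Step 3: the case $q=5$.} Suppose that an amalgam of type $\GG_2^2$ or
$\GG_3$ lies in $N=\PSU_3(5)$. The fours groups of $N$ are conjugate and have
normalizers of order $72$. The subgroup $\Alt(7)$ of $N$ also has a fours group
with normalizer of order $72$. Hence $G_2\le N_N(V_2)\le L$ for some
$L\cong\Alt(7)$. Now $L$ has a subgroup $\Sym(4)$ which contains $B$ and
normalizes $V_1$. As in Step 1, it is defined by a basis $e_1,e_2,\lambda e_3$,
and $\lambda^6=1$ since it is unitary. The matrix
$\mathrm{diag}(1,1,\lambda)$ normalizes $N$ and centralizes $B$, so it
normalizes $N_N(V_2)$. Conjugating $L$ by this matrix or its inverse, we may
assume that $G_1\le L$ as well. Thus $\overline H\ne N$.

\emph{Step 4: proof of {\rm(2)} and {\rm(3)}.} In type $\GG_2^2$ we have
$H\le\SL_3(p)$ if $p\equiv1\pmod3$ and $H\le\SU_3(p)$ if $p\equiv2\pmod3$. So
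Step 3 disposes of $p=5$. For $p>7$ the value $\theta=-1/2$ fails
\eqref{theta}, so (i) holds and the inclusion is an equality. Thus $N$ is a
completion exactly when $q=p\equiv\ep\pmod3$ and $p\ne5$. This is (2).

For (3) with $q=p\ne5$, take $\mu^2=-2$. Then $\theta=1/2$, which fails
\eqref{theta} for $p>5$. For $p=3$, (ii) is impossible because $H\le\SL_3(3)$,
whose order is prime to $35$. If $\ep=1$, then $\mu\in\F_p$. If $\ep=-1$, then
$\mu$ generates $\F_{p^2}$ and $\mu^{p+1}=2$.

For $f\ge3$ and $\ep=1$, let $\mu$ generate $\F_q$. For $f\ge3$ and $\ep=-1$,
let $\mu$ be a generator of $\F_{q^2}$ with $\mu^{q+1}=2$. One exists: none of
the $q+1$ solutions lies in $\F_q$, where $2$ is not a square, and for each
prime $\ell$ dividing $f$ at most $q^{1/\ell}+1$ lie in $\F_{q^{2/\ell}}$. In
both cases \eqref{theta} fails, as it would force $\mu\in\F_{p^4}$.

So (i) holds for all these choices. When $\ep=-1$, the equation $\mu^{q+1}=2$
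shows that $H\le\SU_3(q)$. Hence $\overline H=N$, and (3) is proved.

\emph{Step 5: proof of {\rm(4)}.} As $f$ is odd, $|\Out(N)|_2=2$. Each
involution of $\Aut(N)\setminus N$ is induced by an element of
$\PGL_3(\F)\tau$, where $\tau$ is the inverse transpose map.

If $N.2$ is a completion of type $\GG_2^4$, then $N$ is one of type $\GG_2^2$,
by (1) and because $N$ has $2$-rank $2$. Conversely, in our amalgam of type
$\GG_2^2$, $\tau$ centralizes $G_1$ and inverts $y$. Adjoining $\tau$ gives
type $\GG_2^4$.

Suppose that $N.2$ is a completion of type $\GG_3^1$, and put the subamalgam
$(G_1,G_2,B)$ lying in $N$ into normal form. The centralizer of $G_1$ in
$\PGL_3(\F)$ is trivial, so the first member of the larger amalgam is
$G_1\times\langle\tau\rangle$. The centre of the second member is then
$\langle\tau z\rangle$. Now $\tau z$ centralizes $G_2$ exactly when $G_2$
preserves the form with Gram matrix $z$, that is, when $\mu^2=-2$. This forces
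$\mathbb E\subseteq\F_{p^2}$ and so $q=p$. Conversely, for $q=p\ne5$ we adjoin
$\tau$ to the amalgam chosen in Step 4.
\end{proof}

\section{Completions of defect one}

Until the proof of Theorem~\ref{Main}, $G$ is a basic completion of $\AA$ of
defect $1$. By Lemma~\ref{basic} there is a non-abelian simple group $N$ with
$N\le G\le\Aut(N)$.

\begin{lemma}\label{caseb}
In case {\rm(b)} of Lemma~\ref{normal}, $\AA$ has type $\GG_1^2$ and $G$ is as
in the second row of division 1.
\end{lemma}

\begin{proof}
Here $|N|_2=2|N_{12}|$, $N_{12}$ is elementary abelian of order $2$, $4$ or
$8$, and $3$ divides $|\Out(N)|$. If $|N_{12}|=8$, then $N\cong\PSL_2(16)$ by
Theorem~\ref{simple}(3). This is impossible, since $X_2N_{12}$ has elements of
order $6$.

If $|N_{12}|=4$, then $\AA$ is in class $\GG_2$, $N_{12}=B_0$ and
$N_2\cong\Dih(12)$. Theorem~\ref{simple}(2) gives $N\cong\PSL_2(p^f)$ with
$p\ge5$ and $3\mid f$. The subgroup $\langle X_2^{G_1}\rangle$ is normal in $G$
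and so equals $N$. After conjugating $B_0$ to $V$ in $\PSL_2(\F)$, it is
generated by $x(\sqrt3\,\qi)$, $x(\sqrt3\,\qj)$ and $x(\sqrt3\,\qk)$. Hence
$f\le2$, a contradiction.

So $N_{12}=\langle t\rangle\le Z(G_1)$ has order $2$, and $t$ inverts $X_2$. By
Theorem~\ref{simple}(1), $N\cong\PSL_2(p^f)$ with $p\ne3$ and
$p^f\equiv\pm3\pmod8$. As $\Out(N)\cong2\times f$ is abelian, so is
$G_1/\langle t\rangle$. Thus $G_1$ is cyclic of order $6$ and $|G/N|=3$. The
lemma follows.
\end{proof}

From now on we assume case (a). Then $N=\langle X_1,X_2\rangle$, $G=NB$, and
$N_{12}$ has index $2$ in a Sylow $2$-subgroup $S$ of $N$.

\begin{lemma}\label{class1}
The groups $G$ which arise in class $\GG_1$ are exactly the almost simple
groups in the first row of division 1 and in divisions 2--5.
\end{lemma}

\begin{proof}
Since $|S|\ge4$, $\AA_N$ is not of type $\GG_1$. If it has type $\GG_1^1$ or
$\GG_1^2$, then by Theorem~\ref{simple}(1) $G$ is $\PSL_2(q)$ or $\PGL_2(q)$,
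with $q\equiv\pm3\pmod8$ and $3\nmid q$. If it has type $\GG_1^3$, then $G=N$
is as in Theorem~\ref{simple}(2). When $N\cong\PSL_2(q)$, Lemma~\ref{div1}
deals with $\AA$ of type $\GG_1^1$. For the other two types, Lemma~\ref{L2}(1)
and the condition $|G|_2=2|B|$ give exactly the almost simple groups in
divisions 2, 3 and 4.

In $\Alt(7)$ an element of order $3$ which centralizes an involution is a
$3$-cycle. Two $3$-cycles do not generate $\Alt(7)$, so this group does not
arise.

It remains to show that $\J_1$ does. Its involution centralizers are
$2\times\Alt(5)$, and an involution of $\Alt(5)$ inverts exactly two subgroups
of order $3$. So a given pair $t_1,t_2$ lies in exactly four amalgams of type
$\GG_1^3$. The maximal subgroups of $\J_1$ containing $\Dih(12)$ are
$2\times\Alt(5)$, $\Sym(3)\times\Dih(10)$ and one class of $\PSL_2(11)$. The
first two contain no such amalgam, because $t_1\ne t_2$ and $X_1\ne X_2$. The
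fours groups of $\PSL_2(11)$ are conjugate, with normalizer $\Alt(4)$ in
$\PSL_2(11)$ and $2\times\Alt(4)$ in $\J_1$. So $\langle t_1,t_2\rangle$ lies
in exactly two subgroups $\PSL_2(11)$. Each has involution centralizer
$\Dih(12)$ and hence contains just one of the four amalgams. The other two
amalgams generate $\J_1$.
\end{proof}

\begin{lemma}\label{class23}
The groups $G$ which arise in classes $\GG_2$ and $\GG_3$ are exactly the
almost simple groups in divisions 6--13.
\end{lemma}

\begin{proof}
By Theorem~\ref{simple}(4), $\AA_N$ is not of type $\GG_2^4$ or $\GG_3^1$. The
group $\PSL_2(16)$ contains neither $\Dih(8)$ nor an element of order $6$, so
it does not occur, and $\AA_N$ is not of type $\GG_2^3$. Thus either $\AA_N$
has type $\GG_2$ and Theorem~\ref{simple}(2) applies, or it has type $\GG_2^1$,
$\GG_2^2$ or $\GG_3$ and Theorem~\ref{simple}(3) applies. For
$N\cong\PSL_3^\ep(q)$, Lemma~\ref{L3} gives divisions 11 and 13.

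Suppose that $N\cong\PSL_2(r)$ and that the class is $\GG_3$. Then
$\F_r=\F_p(\sqrt2)$ by Lemma~\ref{L2}(3), and $r\equiv\pm15\pmod{32}$. If
$r=p^2$, then $p\equiv\pm3\pmod8$ and $r\equiv9\pmod{16}$. So $r=p$. As $B$
normalizes a fours group of $N$, whose normalizer in $\PGL_2(p)$ lies in $N$,
we have $G=N$. This gives division 12.

Suppose that $N\cong\PSL_2(r)$ and that the class is $\GG_2$. Then $p\ge5$, as
$N$ has elements of order $6$. Take $X_1$, $X_2$ and $\F_r=\F_p(\sqrt3)$ as in
Lemma~\ref{L2}(2). Since $|S|\ge8$, we have $\Sigma\le N$. Let $E$ be the
subgroup of $\Aut(N)$ normalizing both $V$ and $X_2$, so that $V\le B\le E$. If
$p\equiv\pm1\pmod{12}$, then $r=p$ and $E=D$. Otherwise $r=p^2$ and
$E=D\times\langle\phi\rangle$, where the field automorphism $\phi$ centralizes
$\Sigma$ and inverts $X_2$. Conversely, each $B$ with $V\le B\le E$ gives an
amalgam $(X_1B,X_2B,B)$ with completion $NB$. The choices $V$, $D$ and
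$D\times\langle\phi\rangle$ give types $\GG_2$, $\GG_2^1$ and $\GG_2^4$, and
the other two give $\GG_2^2$ and $\GG_2^3$. The defect is $1$ exactly when
$|N|_2=2|B\cap D|$. This gives divisions 6--9.

Suppose that $N=\Alt(7)$. Since $X_2B_0\cong\Dih(12)$, we may take
$X_2=\langle(567)\rangle$ and $B_0=\langle(12)(34),(12)(56)\rangle$. The
normalizer of $B_0$ in $\Sym(7)$ is $\Sym(4)\times2$. This determines $X_1$,
which is transitive on $\{1,\dots,6\}$, and so $\langle X_1,X_2\rangle$ is
indeed $\Alt(7)$. The subgroup $E$ of $\Sym(7)$ normalizing $B_0$ and $X_2$ has
order $16$ and gives type $\GG_2^4$, while $E\cap N$ gives type $\GG_2^2$. The
defect is $1$ exactly when $B\cap N=B_0$. This gives division 10.

Suppose that $N\cong\J_1$. Then $X_1$ is the only subgroup $\Alt(4)$ of
$N_N(B_0)\cong2\times\Alt(4)$. By the counts in Lemma~\ref{class1} there are
six choices for $X_2$. Each of the two subgroups $\PSL_2(11)$ containing $B_0$
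contains $X_1$ and three of these choices, and by Lemma~\ref{L2}(2) it is
generated by $X_1$ and any one of the three. This accounts for all six, so
$\langle X_1,X_2\rangle\ne N$, a contradiction.

Finally, $\M_{11}$ has involution centralizer $\mathrm{GL}_2(3)$, so no element
of order $3$ centralizes a subgroup of order $4$. This excludes types $\GG_2^1$
and $\GG_2^2$. Its fours groups have normalizer $\Sym(4)$ and its subgroups
$\Dih(8)$ are conjugate. So every amalgam of type $\GG_3$ in $\M_{11}$ lies in
a subgroup $\Alt(6)$.
\end{proof}

Two lemmas eliminate the remaining classes.

\begin{lemma}\label{class45}
If $\AA$ is in class $\GG_4$ or $\GG_5$, then $\AA_N$ has type $\GG_4$ and $N$
is $\GG_2(q)$ or ${}^3\mathrm D_4(q)$ with $q\equiv\pm3\pmod8$.
\end{lemma}

\begin{proof}
Write $N_1=W{:}A$ as in Section 2, and put $M=N_N(W)$ and $C=C_N(W)$. Then
$S\le M$, because $W$ is characteristic in $N_{12}$. Since $[C_S(W):W]\le2$,
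the group $C/W$ has a normal $2$-complement, and hence $C=O(C)C_S(W)$. Use bars
for images in $M/O(C)$.

Suppose that $C_S(W)>W$. Then $\overline C$ is abelian of order $32$. As
$\omega$ has no non-zero fixed point on $W$, we have
$\overline C=\overline W\times\langle u\rangle$, where
$\langle u\rangle=C_{\overline C}(\overline{X_1})$ has order $2$. This subgroup
is normalized by $N_1$, so $S\cong N_{12}\times2$. Also
$\Omega_1(Z(N_{12}))\le\Omega_1(W)\le\Phi(N_{12})$. Now Lemma~\ref{transfer}
contradicts the simplicity of $N$.

So $C_S(W)=W$. Since $|\Aut(W)|=96$, the group $A^*=M/C$ contains $A$ with
index $2$. Hence $A^*$ normalizes $O_3(A)=\langle\omega\rangle$, and
$A^*\le\Lambda$. In particular $\AA_N$ is not of type $\GG_5^1$. By the
Frattini argument, the normalizer of a Sylow $3$-subgroup complements
$\overline W$ in $\overline M$. Thus $S$ is isomorphic to a Sylow $2$-subgroup
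of $W{:}A^*$. Theorem~\ref{simple}(6) shows that $A^*\ne\Lambda$. So $\AA_N$
has type $\GG_4$, and $A^*\cong\Sym(3)\times2$ is $\langle-\omega,\sigma\rangle$.
Now Theorem~\ref{simple}(5) applies. As $N_2$ has elements of order $12$ and
$\M_{12}$ has none, the lemma follows.
\end{proof}

\begin{lemma}\label{noG4}
$\AA$ is not in class $\GG_4$ or $\GG_5$.
\end{lemma}

\begin{proof}
Suppose otherwise and continue with the notation of Lemma~\ref{class45}. Put
$\widehat N=\GG_2(q^3)$ if $N=\GG_2(q)$, and $\widehat N=N$ if
$N={}^3\mathrm D_4(q)$. In both cases $\widehat N$ has an outer automorphism
$\phi$ of order $3$ whose centralizer $H\cong\GG_2(q)$ has odd index. We may
assume that $S\le H\le N$. Let $z$ be the involution in $Y=Z(N_2)$, let
$Z=\Omega_1(W)=\Omega_1(S')$, and let $\delta=\pm1$ satisfy
$q\equiv\delta\pmod4$.

We use the following facts from \cite{K1,K2} and \cite[Table 4.5.1]{GLS}, as
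does \cite[Lemma 4.9]{Parker}.
\begin{itemize}
\item $C_{\widehat N}(z)=(L_1\circ L_2).2$, where each $L_i$ is normal and is
$\SL_2(q)$ or $\SL_2(q^3)$, and $L_i\cap H\cong\SL_2(q)$. The elements outside
$L_1L_2$ induce outer diagonal automorphisms on both factors.
\item $N_{\widehat N}(Z)=\Theta.\Dih(12)$ and $C_{\widehat N}(Z)=\Theta.2$,
where the outer elements of $\Theta.2$ invert $\Theta$. In ${}^3\mathrm D_4(q)$
the torus $\Theta$ is $(q^3-\delta)\times(q-\delta)$. In $\GG_2(q^3)$ it is
$\Z[\omega]/(q^3-\delta)$, on which the elements of order $3$ in $\Dih(12)$ act
as $\omega^{\pm1}$. The same holds in $H$ with the torus
$\Z[\omega]/(q-\delta)$.
\end{itemize}

We first locate $N_2$. The group $X_2/\langle z\rangle\cong\Alt(4)$ acts
faithfully on one factor, say $L_1$. Since $\Alt(4)$ has trivial centralizer in
$\PSL_2(\F)$, $Y$ centralizes $L_1$, and so $Y\le L_2$. As $N_2$ centralizes
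$Y$, it induces a cyclic group of automorphisms on $L_2$. Hence $X_2\le N_2'$
centralizes $L_2$, and $X_2\le L_1$. The Sylow $2$-subgroups of $L_1$ have
order $8$, so $X_2=N_{L_1}(S\cap L_1)$. Consequently $S$ normalizes
$N_2=X_2N_{12}$, and $N_2\le H$. An element of odd order centralizing $N_{12}$
lies in $L_1L_2$ and centralizes $S\cap L_1$, so it lies in $L_2$. Therefore
\begin{equation}\label{cent}
\text{every element of odd order in $C_{\widehat N}(N_{12})$ centralizes $N_2$.}
\end{equation}

We next describe $N_1$. Let $U=O(\Theta)$ and $P=N_{\widehat N}(C_S(Z))$. The
group $C_S(Z)$ has centre $Z$ and contains an element inverting $U$. By the
Frattini argument, $P$ is a complement to $U$ in $N_{\widehat N}(Z)$, of order
$192$. The same argument in $H$ shows that $S\le P\le H$. Put
$P_1=P\cap UN_1$. Then $N_1$ and $P_1$ are complements to $U$ in $UP_1$, of
order $96$, and both contain $N_{12}$. So $N_1$ determines a class
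$\gamma\in H^1(P_1,U)$. For $x\in P_1$ of order $3$, restriction embeds
$H^1(P_1,U)$ in $H^1(\langle x\rangle,U)$. If two complements containing
$N_{12}$ are conjugate by $h\in U$, then $[N_{12},h]$ lies both in $U$ and in a
complement. So $h$ centralizes $N_{12}$, and by \eqref{cent} it centralizes
$N_2$.

Suppose that $N={}^3\mathrm D_4(q)$. If $3$ divides $|U|$, then $3$ divides
$q-\delta$ and $\Omega_1(O_3(U))\cong\Z[\omega]/(3)$. Hence $C_{O_3(U)}(x)$ is
cyclic in all cases. As $U$ is finite, $H^1(\langle x\rangle,U)$ has the same
order as the Tate group $\widehat H^0(\langle x\rangle,U)$, which is at most
$3$. Thus $\phi$, which centralizes $P_1$ and has order $3$, fixes $\gamma$. So
$N_1^\phi=N_1^h$ for some $h\in U$. The automorphism $\phi h^{-1}$ normalizes
$N_1$ and acts trivially on $UN_1/U$, so it centralizes $N_1$. It also
centralizes $N_2$. Hence it is trivial, contrary to $\phi$ being outer.

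So $N=H$, and $\gamma$ is represented by a cocycle with values in $U\cap H$.
Write $U$ additively. Either $3\nmid|U|$, or $3$ divides
$(q^3-\delta)/(q-\delta)$. In both cases $U\cap H\le3U$. Also $3=(1-x)(2+x)$ on
$U$. So the value of the cocycle at $x$ lies in $(1-x)U$, and $\gamma=0$. Thus
$N_1^h=P_1$ for some $h\in U$. Then $N^h=\langle P_1,N_2\rangle\le N$, and
comparing orders gives $N=\langle P_1,N_2\rangle$. Therefore the simple group
$N$ is a completion of defect $0$ of the Goldschmidt amalgam $(P,N_2S,S)$. The
group $B_0$ of this amalgam lies in $N_{12}<S$. This contradicts
Theorem~\ref{Parker}.
\end{proof}

\begin{proof}[The Proof of Theorem~\ref{Main}]
Let $G$ be any completion of defect $1$ and let $K$ be a maximal regular normal
subgroup. Then $|K|_2\le2$. If $|K|$ is odd, then $G/K$ is basic of defect $1$.
By Lemmas~\ref{caseb}--\ref{noG4} it is one of the almost simple groups in
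Table~\ref{Answers}, and so $K=O(G)$. All these groups occur, by
Lemmas~\ref{div1}, \ref{class1} and \ref{class23}.

Suppose that $|K|_2=2$. Then $R=O(K)$ has index $2$ in $K$, and
$\overline G=G/K$ is basic of defect $0$. The central subgroup $K/R$ is
complemented by the image of $B$ in a Sylow $2$-subgroup of $G/R$. By
Gasch\"utz's theorem \cite[I.17.4]{Huppert}, $G/R\cong\overline G\times2$.
Hence
\[
2[\overline G:O^2(\overline G)]=[G:O^2(G)]\le[B:B_0],
\]
and $\overline G$ is one of the groups in Theorem~\ref{Parker}(1)--(4). So
$R=O(G)$, and we obtain the rows of the table which have a direct factor $2$.

Conversely, let $\overline G$ be one of these groups. Since $B/B_0$ is
elementary abelian of order greater than $[\overline G:O^2(\overline G)]$, some
homomorphism from $G_1*_BG_2$ onto the group of order $2$ does not factor
through $\overline G$. So $\overline G\times2$ is a completion, and its defect
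is $1$.
\end{proof}

Theorem~\ref{MainGraph} follows by passing between graphs and completions, and
Corollary~\ref{Cor} by inspecting Table~\ref{Answers}.

\section{Completions of arbitrary defect}

The first part of Theorem~\ref{All} rests on a generation property of simple
groups.

\begin{lemma}\label{three}
Every non-abelian finite simple group $T$ other than a Suzuki group is
generated by three elements of order $3$.
\end{lemma}

\begin{proof}
Call a group \emph{good} if two elements of order $3$ generate it. A
non-abelian simple group generated by an involution $t$ and an element $a$ of
order $3$ is good, since $\langle a,a^t\rangle$ is normal. By
\cite{Miller,Woldar,LM,P1,P2,PT1,PT2,PT3}, $T$ has such generators unless it is
one of
\[
\begin{gathered}
\Alt(6),\ \Alt(7),\ \Alt(8),\ \PSL_3(4),\ \PSU_3(3),\ \PSU_3(5),\\
\PSU_4(3),\ \PSU_5(2),\ \M_{11},\ \M_{22},\ \M_{23},\ \mathrm{McL},
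\end{gathered}
\]
or $\mathrm{PSp}_4(q)$ with $q$ a power of $2$ or $3$, or possibly
$\mathrm P\Omega^\pm_{2m}(q)$ with $m\ge4$.

Put $a=(147)$ and $b=(123)(456)$. Then $\Alt(6)=\langle(124),b\rangle$ and
$\Alt(7)=\langle a,b\rangle$ are good. So is $2^4{:}\Alt(7)$. Indeed, $a$ acts
fixed point freely on $2^4$, while the $7$-cycle $ab$ centralizes some
involution $v\in2^4$. Thus $va$ has order $3$ and $vab$ has order $14$, so
$\langle va,b\rangle$ is not a complement and is the whole group. Each of the
other ten displayed groups has a maximal subgroup isomorphic to $\PSL_2(7)$,
$\PSL_2(11)$, $\Alt(7)$ or $2^4{:}\Alt(7)$. This subgroup is good, and we
adjoin any element of order $3$ outside it.

For the infinite families it suffices to find a maximal subgroup $M$, a good
normal subgroup $H$ of $M$, and an element $y\notin M$ of order $3$ with
$M=HC_M(y)$. For then $\langle H,y\rangle$ is normalized by
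$\langle M,y\rangle=T$. The subgroups $M$ below are maximal by \cite{BHR,KL},
and the subgroups $H$ are good by what we have already shown.

For $T=\Omega^\pm_{2m}(q)$ with $q$ even, take $M=H=\Sp_{2m-2}(q)$. For
$T=\Sp_4(q)$ with $q\ge4$ even, take $M=\mathrm O_4^-(q)=H\langle t\rangle$,
where $H\cong\PSL_2(q^2)$ and $t$ is a transvection. The symplectic group of a
non-degenerate plane perpendicular to the centre of $t$ centralizes $t$, is
generated by elements of order $3$, and does not lie in $M$. It therefore
contains a suitable $y$.

There remains $T=\mathrm P\Omega(\mathcal V)$, with $q$ odd and
$\dim\mathcal V=5$ or $2m$. Choose a non-singular vector $v$, with $v^\perp$ of
minus type in dimension $5$. Let $M$ and $H$ be the images of the stabilizers
in $\Omega(\mathcal V)$ of $\langle v\rangle$ and $v$. Then
$H\cong\PSL_2(q^2)$ or $\Omega_{2m-1}(q)$. Choose orthogonal vectors
$v,v',v''$ of equal norm, spanning $\mathcal U$. Let $y$ permute them
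cyclically and fix $\mathcal U^\perp$ pointwise. As
$\dim\mathcal U^\perp\ge2$, some $t\in\Omega(\mathcal V)$ acts as $-1$ on
$\mathcal U$ and as a reflection on $\mathcal U^\perp$. Then $t$ centralizes
$y$ and $M=H\langle t\rangle$.
\end{proof}

\begin{proof}[The Proof of Theorem~\ref{All}]
The group $G/K$ is basic, of defect $e$ say, and its structure is given by
Lemma~\ref{basic} and Theorem~\ref{Parker}. Suzuki groups are excluded because
their orders are prime to $3$. There are at most $(e+3)/2$ non-abelian
composition factors in $G/K$. Since $|K|_2=2^{d-e}$, there are at most
$(d-e)/2$ in $K$. It remains to prove (1)--(4).

Let $\Phi=\langle a_1\rangle*\langle a_2\rangle*\langle a_3\rangle$ be a free
product of groups of order $3$. Let $P=2\wr\Sym(3)$ act on $\Phi$ by permuting
and inverting the $a_i$, and put $B=N_P(\langle a_1\rangle)$. Then $\Phi{:}P$
is a completion of the amalgam $(P,\langle a_1\rangle B,B)$, which has type
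$\GG_2^4$.

Let $\pi$ map $\Phi$ onto a non-abelian finite simple group $T$. Suppose that
$\ker\pi$ has $k$ conjugates under $P$, with intersection $L$. Then
$\Phi/L\cong T^k$. Let $G$ be the group of automorphisms of $\Phi/L$ induced by
$\Phi{:}P$. Its unique minimal normal subgroup is $T^k$. As $G$ is insoluble,
the kernel of $\Phi{:}P\to G$ is regular by Lemma~\ref{normal}. So $G$ is a
completion, and it is basic because $T^k$ contains the image of $a_1$. Together
with Lemma~\ref{three} this proves (1).

Now let $T=\PSL_2(p)$ with $p\equiv1\pmod{12}$, and use the notation of
Section~\ref{linear}. Put $w_1=\qi$, $w_2=\qj$, $w_3=(\qi+2\qj+2\qk)/3$ and
$\pi(a_i)=x(\sqrt3\,w_i)$. By Lemma~\ref{L2}(1), $\pi$ is onto. An element of
$P$ which normalizes $\ker\pi$ induces an automorphism of $T$. The
corresponding signed permutation of the basis $w_1,w_2,w_3$ therefore lies in
$\SO_3(p)$. The inner products $w_1\cdot w_2$, $w_1\cdot w_3$ and
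$w_2\cdot w_3$ are $0$, $1/3$ and $2/3$. Their squares are distinct, so the
permutation is trivial. The last two are non-zero, so the three signs agree.
The determinant is $1$, so the element is the identity. Hence $k=|P|=48$, which
proves (2).

Half of (3) is in Lemma~\ref{basic}. For the other half, fix $n\ge2$. By
Dirichlet's theorem there are infinitely many primes $p\equiv1\pmod{12}$ with
$|T|_2=(p-1)_2=2^n$. In $T\wr2$, let $s$ exchange the two factors. Let $\Delta$
be the diagonal copy of $\Sigma'$ or, provided $n\ge3$, of $\Sigma$. Put
$y=x(\sqrt3\,\qk)$ and $g=(y,y^{-1})$, and set
\[
G_1=\Delta\times\langle s\rangle,\qquad B=N_{G_1}(\langle g\rangle),\qquad
G_2=\langle g\rangle B.
\]
Then $B$ has index $3$ in $G_1$ and in $G_2$. By Lemma~\ref{L2}(2),
$\langle\Delta,g\rangle$ projects onto both factors. No automorphism of $T$
centralizes $\Sigma'$ and inverts $y$, so $\langle\Delta,g\rangle=T^2$. Hence
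$T\wr2$ is a basic completion with $k=2$. Its defect is $2n-2$ for the first
choice of $\Delta$ and $2n-3$ for the second. These values cover every $d\ge2$,
and (3) follows.

Finally, take distinct primes $p_1,\dots,p_n\equiv\pm11\pmod{24}$. By
Lemma~\ref{L2}(2), each $\PSL_2(p_i)$ is a completion of type $\GG_2$. These
simple groups are pairwise non-isomorphic, so their direct product is also a
completion. It has $n$ non-abelian composition factors and defect $2n-2$. This
proves (4).
\end{proof}

\end{document}
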